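# The optimal constant in the Liouville theorem for p-harmonic functions under a weighted Poincaré inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M^m$, $m\ge3$, be complete, satisfy a weighted Poincaré inequality with weight $\rho>0$, and have $\mathrm{Ric}\ge-\tau\rho$. We prove that $p$-harmonic functions of finite $p$-energy are constant if $\tau<\min\{\frac{m-1}{m-2},\frac4p\}$. This constant is optimal for all $1<p\le m-1$. We also prove, with no growth assumption on $\rho$, that $M$ has at most one end of infinite volume if $\tau<\frac{m-1}{m-2}$, with rigidity at equality. It follows that a complete $\frac{m-2}{m}$-stable minimal hypersurface in $\mathbb R^{m+1}$ has one end or is a catenoid.

## 1. Introduction

Throughout, $(M,g)$ is a connected, complete, noncompact Riemannian manifold of dimension $m\ge3$, and $1<p<\infty$. For $\tau\ge0$, we say that $M$ satisfies $(H_\tau)$ if there is a measurable function $\rho$, positive almost everywhere, such that
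$$
\int_M\rho\varphi^2\le\int_M|\nabla\varphi|^2\quad\text{for all }\varphi\in C_c^\infty(M),\qquad \mathrm{Ric}\ge-\tau\rho\,g .
$$
A closed 1-form $\omega\in L^p$ is *$p$-harmonic* if $\int|\omega|^{p-2}\langle\omega,d\varphi\rangle=0$ for all $\varphi\in C_c^\infty(M)$. The differential of a weakly $p$-harmonic function of finite $p$-energy is an example. An *end* is an unbounded component of the complement of a compact set.

### Known results

Chang, Chen and Wei [CCW, Theorem 1.1] proved that if $(H_\tau)$ holds with
$$\tau<\frac{4(p-1+\kappa)}{p^2},$$
then every weakly $p$-harmonic function of finite $p$-energy is constant, and $M$ has at most one $p$-hyperbolic end. Their $\kappa$ is $\frac{(p-1)^2}{m-1}$ for $p\le2$, and $\max\{\frac1{m-1},\min\{\frac{(p-1)^2}m,1\}\}$ for $p>2$.

For $p\ge2$, the work of Dung–Seo and Dung–Tien [DS, DT] uses the full refined Kato constant. For $p=2$, see also Lam [La] and Vieira [V]. The best threshold I know of without additional hypotheses is therefore
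$$
\tau_0(m,p)=\frac4{p^2}\Big(p-1+\min\Big\{1,\frac{(p-1)^2}{m-1}\Big\}\Big).
$$

More is known about ends.

* If $\tau<\frac4{m-1}$, then $M$ has one end. This follows from the splitting theorem of Antonelli–Pozzetta–Xu [APX] and Catino–Mari–Mastrolia–Roncoroni [CMMR].
* At $\tau=\frac{m-1}{m-2}$, Li and Wang [LW] showed that two nonparabolic ends force a warped product, provided that $\rho g$ is complete and $\rho$ satisfies a growth bound. Cheng and Zhou [CZ] refined this result.
* Sun, Wang and Zhu [SWZ] proved a warped splitting at the same constant, assuming completeness of an auxiliary conformal metric. They showed that for $m\ge4$ two ends alone do not suffice.
* For $m=3$, no extra assumption is needed (Mannella–Pozzetta [MP], and [SWZ]).

### New results

Put
$$
\tau_*(m,p)=\min\Big\{\frac{m-1}{m-2},\ \frac4p\Big\}.
$$

**Theorem A.** *Assume $(H_\tau)$ with $\tau<\tau_*(m,p)$. Then every closed 1-form in $L^p$ lies in the $L^p$-closure of $dC_c^\infty(M)$. In particular, every $p$-harmonic 1-form in $L^p$ vanishes, and every weakly $p$-harmonic function of finite $p$-energy is constant.*

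We have $\tau_*\ge\tau_0$. The inequality is strict for all $1<p<1+\sqrt{m-1}$, except when $(m-3)p=2(m-2)$. At $p=2$ the constant rises from $\frac m{m-1}$ to $\frac{m-1}{m-2}$. As $p\to1$, the old constant tends to $0$, while the new one stays equal to $\frac{m-1}{m-2}$.

Let $\tau_{\rm opt}(m,p)$ be the supremum of those $\tau$ for which $(H_\tau)$ forces all $p$-harmonic functions of finite $p$-energy to be constant.

**Theorem B.** *For $1<p\le m-1$ we have $\tau_{\rm opt}=\tau_*$. For $p>m-1$ we have $\frac4p\le\tau_{\rm opt}\le\frac4{m-1}$, and also $\tau_{\rm opt}\le C_m/p$ if $m\ge4$.*

For the statement about ends, the optimal constant does not depend on $p$.

**Theorem C.** *Assume $(H_\tau)$ with $\tau\le\frac{m-1}{m-2}$, and suppose that the complement of some compact set has two components of infinite volume. Then $\tau=\frac{m-1}{m-2}$ and*
$$
(M,g)=(\mathbb R\times\Sigma,\ dt^2+\eta(t)^2g_\Sigma),\qquad \rho=(m-2)\,\eta''/\eta\ \text{ a.e.},
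$$
*with $\Sigma$ compact. In particular, if $\tau<\frac{m-1}{m-2}$, then $M$ has at most one $p$-hyperbolic end for every $p\in(1,\infty)$.*

Theorem C is new for $m\ge4$. It has the following consequence.

**Corollary D.** *Let $M^m\to\mathbb R^{m+1}$, $m\ge3$, be a complete connected two-sided minimal hypersurface such that $\frac{m-2}m\int|A|^2\varphi^2\le\int|\nabla\varphi|^2$ for all $\varphi\in C_c^\infty(M)$. Then $M$ has one end or is a catenoid.*

Cheng and Zhou [CZ] proved this under a growth bound on $|A|$. Their question whether the bound can be removed is recorded in [CMMR], and is answered there for $m=3$.

The exact value of $\tau_{\rm opt}$ for $p>m-1$ is not determined here. Neither is the borderline case $\tau=\frac4p<\frac{m-1}{m-2}$.

Dimension two is omitted because it is already settled. There $(H_\tau)$ with $\tau<4$ would force parabolicity by Castillon's theorem [C], contradicting $\rho>0$. The hyperbolic plane is a counterexample at $\tau=4$.

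### Method

The earlier Liouville theorems apply Bochner's formula to the $p$-harmonic function itself. We apply it to the solution of a different equation. Its exponent is chosen to optimize the Bochner inequality, and it contains a small penalization term, suggested by Gromov's $\mu$-bubbles. The main step is an $L^p$ bound for the gradient of this solution, although $p$ is generally not the natural exponent of the equation.

Theorem C uses a known conformal Laplacian comparison. The new step is to choose the base points of Busemann-type functions by a volume argument. This replaces the completeness and growth assumptions.

We identify vectors with 1-forms, and $B_R$ denotes the ball of radius $R$ about a fixed point $o$. Other notation is local to each section.

## 2. Proof of Theorem A

Fix $c$ with $\frac{m-2}{m-1}<c<1$ and $\tau<1/c$. Set
$$
\tau_1=\min\Big\{\frac1c,\frac4p\Big\}>\tau,\qquad \alpha=\frac p{2c},\qquad \sigma=p-\alpha .
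$$
Since $c>\frac12$, we have $0<\sigma<p$. For a smooth closed 1-form $\xi$ and $\varepsilon>0$, write
$$
W=\sqrt{|\xi|^2+\varepsilon^2},\qquad
L=W^{1-\alpha}\operatorname{div}(W^{\alpha-1}\xi)=\operatorname{div}\xi+(\alpha-1)\frac{\nabla\xi(\xi,\xi)}{W^2}.
$$

### 2.1. A pointwise inequality

**Lemma 1.** *The vector field $Z=W^{p-2}\big(\nabla_\xi\xi-(\operatorname{div}\xi)\xi\big)$ satisfies*
$$
\operatorname{div}Z\ge\tau_1|\nabla W^{p/2}|^2+W^{p-2}\big(\mathrm{Ric}(\xi,\xi)-L^2\big),\tag{1}
$$
$$
|Z|\le W^{p-1}\big(|L|+\max\{1,\alpha\}|\nabla W|\big).\tag{2}
$$

*Proof.* At a given point choose an orthonormal frame with $\xi=|\xi|e_1$. The tensor $\nabla\xi=(\xi_{ij})$ is symmetric. Put
$$
a=\xi_{11},\quad S=\sum_{j\ge2}\xi_{1j}^2,\quad T=\sum_{j\ge2}\xi_{jj},\quad t=\frac{|\xi|^2}{W^2},\quad x=1-t,\quad y=\frac{pt}2 .
$$
Then
$$
|\nabla W|^2=t(a^2+S),\qquad L=T+(x+y/c)\,a,\qquad |Z|=W^{p-2}|\xi|\sqrt{T^2+S}.
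$$
Since $x+y/c=1-t+\alpha t$, this gives (2).

Bochner's formula reads
$$\operatorname{div}\big(\nabla_\xi\xi-(\operatorname{div}\xi)\xi\big)=|\nabla\xi|^2-(\operatorname{div}\xi)^2+\mathrm{Ric}(\xi,\xi).$$
Also $|\nabla\xi|^2\ge a^2+2S+T^2/(m-1)$ and $\nabla W^{p-2}=(p-2)W^{p-4}\nabla_\xi\xi$. Hence
$$
W^{2-p}\operatorname{div}Z-\mathrm{Ric}(\xi,\xi)\ge 2(x+y)(S-aT)-cT^2 .
$$
After substituting $T=L-(x+y/c)a$, the right side equals
$$
2(x+y)S+\frac{y(2x+y)}c\,a^2+\big[(2-c)x^2a^2-2(1-c)xaL-cL^2\big].
$$
The bracket is at least $-L^2$, because $2xaL\le x^2a^2+L^2$. Moreover
$$
2\ge\frac{\tau_1p}2,\qquad \frac{2x+y}c=(1-t)\frac2c+t\frac p{2c}\ge\frac{\tau_1p}2 .
$$
So the first two terms add up to at least $\frac{\tau_1p}2\,y\,(a^2+S)=\tau_1\frac{p^2}4|\nabla W|^2$. This proves (1). ∎

### 2.2. The auxiliary equation

Let $N$ be a closed connected Riemannian manifold, $\omega$ a smooth closed 1-form on $N$, and $r>0$ a smooth function. For a function $\psi$ put
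$$
\xi=\omega+d\psi,\qquad z=\frac\psi r,\qquad U=\sqrt{|\omega|^2+\varepsilon^2},\qquad \beta(z)=\frac z{\sqrt{z^2+\varepsilon^2}} .
$$
We will use two elementary inequalities:
$$
\langle\xi,d\psi\rangle=W^2-\big(\langle\xi,\omega\rangle+\varepsilon^2\big)\ge W(W-U),\qquad z\beta(z)\ge|z|-\varepsilon\ge|z|-U.\tag{3}
$$

**Lemma 2.** *There is $\psi\in C^\infty(N)$ with*
$$
\operatorname{div}(W^{\alpha-1}\xi)=\frac{W^\alpha\beta(z)}r .\tag{4}
$$
*In particular $|L|\le W/r$.*

*Proof.* We use the continuity method, replacing $\omega$ by $s\omega$ for $s\in[0,1]$. At $s=0$ the function $\psi=0$ is a solution.

Written as $L-W\beta(z)/r=0$, the equation is uniformly elliptic. Its linearization has zeroth-order coefficient $-W\beta'(z)/r^2<0$, so it is invertible between Hölder spaces. The set of solvable $s$ is therefore open. It remains to prove bounds independent of $s$. In this proof, constants may depend on all the other data.

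*Bound for $\psi$.* Test (4) with $\psi^j$, where $j\ge\alpha+1$ is an odd integer. By (3),
$$
\int_N W^\alpha\psi^{j-1}\big[jW+|z|-(j+1)U\big]\le0 .
$$
The bracket is at least $|z|/2$ outside a set on which $W+|\psi|\le C$. Since $W\ge\varepsilon$, we get $\int|\psi|^j\le C$.

Equation (4) has the form $\operatorname{div}\mathcal A=\mathcal B$ with
$$\langle\mathcal A,d\psi\rangle\ge C^{-1}|d\psi|^{\alpha+1}-C,\qquad |\mathcal A|+|\mathcal B|\le C(|d\psi|^\alpha+1).$$
For such equations Serrin's local boundedness estimate [S] gives $\sup|\psi|\le C(1+\|\psi\|_{L^{\alpha+1}})$. Thus $|\psi|\le C$, and hence $\beta'(z)\ge C^{-1}$.

*Bound for $d\psi$.* Let $h=|\xi|^2$, so that $\nabla\xi(\xi,\xi)=\frac12\langle\nabla h,\xi\rangle$. At a maximum point of $h$, differentiate the equation in the direction $\xi$ and use Bochner's formula:
$$
0\ge\frac12\Big(\Delta h+(\alpha-1)\frac{\nabla^2h(\xi,\xi)}{W^2}\Big)
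=|\nabla\xi|^2+\mathrm{Ric}(\xi,\xi)+W\Big\langle\xi,\nabla\frac{\beta(z)}r\Big\rangle .
$$
We have $\nabla(\beta(z)/r)=\beta'(z)r^{-2}\xi+O(1)$. So the right side is at least $-Ch+W(C^{-1}h-C\sqrt h)$, which bounds $h$.

The interior Hölder gradient estimate [GT, Theorem 13.1] and Schauder estimates now bound all derivatives of $\psi$. Hence the set of solvable $s$ is closed. ∎

### 2.3. The main estimate

**Proposition 3.** *Assume $(H_\tau)$ with $\tau<\tau_*$. For every closed 1-form $\omega\in L^p$ and every $R>0$ there is a compactly supported $\psi\in W^{1,p}(M)$ with*
$$
\int_M|\omega+d\psi|^p+R^2\int_{B_R}\rho\,|\omega+d\psi|^p\le C\int_M|\omega|^p,\qquad C=C(m,p,\tau).
$$

*Proof.* Constants $C$ now depend only on $m,p,\tau$. We may assume $E:=\int_M|\omega|^p>0$.

**Step 1: setup.** Let $\lambda=1/(2+2\sigma)$. By completeness there is $0\le r_0\in C_c^\infty(M)$ with $|\nabla r_0|\le\lambda$ and $r_0\ge\lambda R$ on $B_R$.

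Take a smooth compact connected domain whose interior contains $\operatorname{supp}r_0$. In a thin collar of its boundary, disjoint from $\operatorname{supp}r_0$, change the metric by a factor of at most $2$ so that it becomes a product near the boundary. Let $N$ be the double of this domain. Extend $r_0$ by zero to $N$, so that it is supported in the first copy.

The even reflection of $\omega$ is a closed $L^p$ form on $N$. Indeed, locally $\omega=du$ with $u\in W^{1,p}$, and even reflection preserves $W^{1,p}$. The Hodge heat flow on $N$ gives smooth closed forms $\omega_\delta$ that converge to this reflection in $L^p$ as $\delta\to0$.

Fix $\varepsilon>0$ with $\varepsilon^p\operatorname{vol}N\le E$. Apply Lemma 2 to $\omega_\delta$ and $r=r_0+\delta$, and call the solution $\psi_\delta$. For all small $\delta$,
$$
\int_NU^p\le CE,\qquad (r^2-r_0^2)\,|\mathrm{Ric}_N|\le1 .
$$

**Step 2: the Bochner estimate.** Put
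$$
I=\int_NW^p,\qquad J=\int_Nr^2|\nabla W^{p/2}|^2,\qquad P=\int\rho\,r_0^2W^p .
$$
The weighted Poincaré inequality applied to $r_0W^{p/2}$ gives $P\le(\sqrt J+\sqrt I)^2$. We also have
$$r^2W^{p-2}\mathrm{Ric}(\xi,\xi)\ge-\tau\rho r_0^2W^p-W^p.$$
Multiply (1) by $r^2$, integrate by parts, and use (2) and $|L|\le W/r$. This gives
$$
\tau_1J\le\tau P+CI+C\sqrt{IJ}\le\tau J+CI+C\sqrt{IJ}.
$$
Since $\tau<\tau_1$, we conclude that
$$
J+P\le CI.\tag{5}
$$

**Step 3: the $L^p$ estimate.** Let $\mu\in(0,1)$ be chosen later, and set
$$
D=\max\{|z|,\mu W\},\qquad Y=W+|z|,\qquad\text{so that}\quad \tfrac\mu2Y\le D\le Y .
$$
Test (4) with the Lipschitz function $\varphi=\psi_\delta D^{\sigma-1}$:
$$
\int_N W^{\alpha-1}\langle\xi,d\varphi\rangle+\int_NW^\alpha D^{\sigma-1}z\beta(z)=0 .
$$
Almost everywhere,
$$
d\varphi=\begin{cases}
\sigma D^{\sigma-1}d\psi_\delta+(1-\sigma)D^{\sigma-1}z\,dr&\text{if }|z|>\mu W,\\[2pt]
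D^{\sigma-1}d\psi_\delta+(\sigma-1)\,rzD^{\sigma-1}\,dW/W&\text{if }|z|\le\mu W.
\end{cases}
$$
In the first case the last term has norm at most $\frac12D^{\sigma-1}|z|$, by the choice of $\lambda$. In the second case it has norm at most $|\sigma-1|\mu^\sigma rW^{\sigma-1}|\nabla W|$.

Let $c_0=\min\{\sigma,\frac12\}$ and $C_0=\sigma+2$. Using (3), then Cauchy–Schwarz and (5), we obtain
$$
\int_NW^\alpha D^{\sigma-1}(c_0Y-C_0U)\le C\mu^\sigma\int_NrW^{p-1}|\nabla W|\le C\mu^\sigma I.\tag{6}
$$

Where $c_0Y\ge2C_0U$, we have $c_0Y-C_0U\ge c_0Y/2$. Elsewhere $D\le Y\le CU$, and therefore
$$
W^\alpha D^{\sigma-1}U\le\mu^{-\alpha}D^{p-1}U\le C\mu^{-\alpha}U^p .
$$
So (6) implies
$$
\int_NW^\alpha D^{\sigma-1}Y\le C\mu^{-\alpha}E+C\mu^\sigma I .
$$

Put $Q=\int_NW^\alpha Y^\sigma$, and note that $Q\ge I$. Since $D^{\sigma-1}\ge(\mu/2)^{(\sigma-1)_+}Y^{\sigma-1}$, we get
$$
\mu^{(\sigma-1)_+}Q\le C\mu^{-\alpha}E+C\mu^\sigma Q .
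$$
Here $C$ does not depend on $\mu$, and $\sigma>(\sigma-1)_+$. For a small $\mu=\mu(m,p,\tau)$ the last term can be absorbed. Hence
$$
I\le Q\le CE.\tag{7}
$$

**Step 4: the limit $\delta\to0$.** On the set $\{r_0=0\}$ we have $z=\psi_\delta/\delta$. So (5), (7) and $W\ge\varepsilon$ give
$$
\int_N(1+\rho r_0^2)\,|\omega_\delta+d\psi_\delta|^p\le CE,\qquad \int_{\{r_0=0\}}|\psi_\delta|^\sigma\le CE\,\varepsilon^{-\alpha}\delta^\sigma .
$$
By the Poincaré inequality on $N$, the first bound controls $\psi_\delta$ minus its mean in $W^{1,p}(N)$. The second bound then controls the mean.

A subsequence therefore converges, weakly in $W^{1,p}(N)$ and strongly in $L^p$, to a function $\psi$ that vanishes a.e. on $\{r_0=0\}$. We may regard $\psi$ as a compactly supported function on $M$. Weak lower semicontinuity and $r_0\ge\lambda R$ on $B_R$ finish the proof. ∎

### 2.4. Conclusion

Let $\psi_R$ be given by Proposition 3. The forms $\omega+d\psi_R$ are bounded in $L^p(M)$. As $R\to\infty$, they tend to $0$ in $L^p(B_k\cap\{\rho>1/k\})$ for each $k$. These sets exhaust $M$ up to a null set, so $\omega+d\psi_R\rightharpoonup0$ weakly in $L^p(M)$.

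The subspace $\overline{dC_c^\infty(M)}$ is weakly closed and contains each $d\psi_R$. Hence it contains $\omega$. If $\omega$ is $p$-harmonic, then $|\omega|^{p-2}\omega$ annihilates this subspace, and so $\int|\omega|^p=0$. This proves Theorem A. ∎

## 3. Proof of Theorem C and Corollary D

Let $\gamma=\frac{m-1}{m-2}$, and let $\gamma V$ be the negative part of the least Ricci eigenvalue. Then $V$ is locally Lipschitz, and
$$
0\le V\le(\tau/\gamma)\rho\le\rho,\qquad \mathrm{Ric}\ge-\gamma V .\tag{8}
$$
Thus $-\Delta-V\ge0$. By [FS] there is a positive function $w\in C^{2,1/2}_{\rm loc}(M)$ with $\Delta w=-Vw$. Set
$$
f=w^\gamma,\qquad \hat g=f^2g,\qquad k=\frac{m-3}{m-1},\qquad d\nu=f^{1-k}\,dv_g .
$$
The metric $\hat g$ may be incomplete. Let $d$ be its distance, and write $d_y=d(\cdot,y)$. Gradients, Laplacians, balls $B_R$ and arclength $ds$ refer to $g$.

For a curve $\Gamma$ put $\ell(\Gamma)=\int_\Gamma f^{-k}ds$. Since $1\le f+f^{-k}$,
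$$
\operatorname{length}_g\Gamma\le\operatorname{length}_{\hat g}\Gamma+\ell(\Gamma).\tag{9}
$$
Let $\theta(x,y)$ be the infimum of $\ell$ over all $\hat g$-minimizing geodesics from $x$ to $y$. Put $\theta(x,y)=\infty$ if there is no such geodesic.

By (9) and the completeness of $g$, minimizing geodesics with convergent endpoints and bounded $\ell$ stay in a compact set. They therefore subconverge, so $\theta$ is lower semicontinuous.

### 3.1. Comparison

Suppose that $|\nabla b|=f$ on an open set, and let $n=\nabla b/f$. Then $\nabla^2b(n,\cdot)=df$. Let $\nabla^\top f$ be the component of $\nabla f$ in $n^\perp$, and let $B$ be the trace-free part of $\nabla^2b|_{n^\perp}$. We have
$$
\tfrac12\Delta f^2=-\gamma Vf^2+\tfrac m{m-1}|\nabla f|^2,\qquad
|\nabla^2b|^2=f_n^2+2|\nabla^\top f|^2+\frac{(\Delta b-f_n)^2}{m-1}+|B|^2 .
$$
Bochner's formula therefore gives
$$
f\,\partial_n\Delta b+\frac{(\Delta b)^2-2f_n\Delta b}{m-1}
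=-\frac{|\nabla^\top f|^2}\gamma-|B|^2-f^2\big(\mathrm{Ric}(n,n)+\gamma V\big)\le0.\tag{10}
$$
It suffices here that $b\in C^2$, which holds for local distance functions of the $C^2$ metric $\hat g$. Indeed, Bochner's formula then holds in distributions. Since $f\in C^2$, it shows that $\Delta b$ is $C^1$ along the integral curves of $n$, and that (10) holds along them.

The next lemma is a version of the comparison theorems of Wylie [W] and Wylie–Yeroshkin [WY]. For part (a), compare also [SWZ].

**Lemma 4.**

(a) *In distributions on $M\setminus\{y\}$, we have $\Delta d_y\le(m-1)f^{1-k}/\theta(\cdot,y)$.*

(b) *For all $x\in M$ and $\Lambda>0$, we have $\nu\{y:\theta(x,y)<\Lambda\}\le C_mf(x)^{m-2}\Lambda^m$.*

*Proof.* Consider a $\hat g$-geodesic issuing from a point, up to its first conjugate point. Let $b$ be the radial function of $\hat g$-polar coordinates along it, and use $\ell$ as the parameter. By (10), the function $h=f^{k-1}\Delta b$ satisfies $dh/d\ell\le-h^2/(m-1)$. Hence
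$$
h\le(m-1)/\ell.\tag{11}
$$

(b) In $\hat g$-polar coordinates at $x$, write $dv_g=\mathcal J\,ds\,de$, where $e$ ranges over the unit sphere. Then
$$\frac d{d\ell}\log(f\mathcal J)=h,\qquad \lim_{\ell\to0}\frac{f\mathcal J}{\ell^{m-1}}=f(x)^{m-2}.$$
By (11), $f\mathcal J\le f(x)^{m-2}\ell^{m-1}$ before the first conjugate point. Since $d\nu=f\mathcal J\,d\ell\,de$, the area formula gives (b).

(a) Let $x\ne y$. The usual Hopf–Rinow argument gives a unit-speed $\hat g$-geodesic $\Gamma:[0,T)\to M$ from $x$ with $d_y(\Gamma(t))=d_y(x)-t$. It either ends at $y$ or leaves every compact set. In the second case $\ell(\Gamma)=\infty$ by (9). So $\ell(\Gamma)\ge\theta(x,y)$ in both cases.

For $0<t<T$, the points $\Gamma(t)$ and $x$ are not conjugate along $\Gamma$. Let $b$ be the radial function centred at $\Gamma(t)$, defined near $x$. Then $b+d_y(\Gamma(t))$ touches $d_y$ from above at $x$. Applying (11) and letting $t\to T$ proves (a) at every point where $d_y$ has a second-order expansion.

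Finally, $d_y$ is locally semiconcave away from $y$. Indeed, locally it is the minimum of the uniformly $C^2$ functions $d(\cdot,q)+d_y(q)$, with $q$ on a small sphere. So $d_y$ has a second-order expansion almost everywhere, and the singular part of $\Delta d_y$ is nonpositive. This proves (a). ∎

### 3.2. Choice of base points

**Lemma 5.** *Let $\mathcal E$ be an end of infinite volume. There is a divergent sequence $y_j\in\mathcal E$ with $1/\theta(\cdot,y_j)\to0$ in $L^1_{\rm loc}(M)$.*

*Proof.* Suppose first that some divergent sequence $y_j\in\mathcal E$ has $d(o,y_j)$ bounded. Then (9) gives $\theta(\cdot,y_j)\to\infty$ locally uniformly, and we are done. So assume that $d_o$ is proper on $\overline{\mathcal E}$.

We claim that $\nu(\mathcal E)=\infty$. Suppose not. Let $a=\min_{\partial\mathcal E}w$. Put $\phi=(a-w)_+$ on $\mathcal E$ and $\phi=0$ elsewhere, and let $\chi=(1-d_o/R)_+$. Test $\Delta w\le0$ with the compactly supported function $\chi^2\phi$. Since $f$ is bounded on $\{\phi>0\}$, we get
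$$
\int\chi^2|\nabla\phi|^2\le4\int\phi^2|\nabla\chi|^2\le\frac{4a^2}{R^2}\int_{\{\phi>0\}}f^2\le\frac{C\,\nu(\mathcal E)}{R^2}.
$$
Letting $R\to\infty$ gives $\phi=0$. Thus $w\ge a$ on $\mathcal E$, and $\operatorname{vol}\mathcal E\le C\nu(\mathcal E)<\infty$. This contradiction proves the claim.

By Lemma 4(b) and Fubini's theorem, for each $j$,
$$
\int_{M}\operatorname{vol}\{x\in B_j:\theta(x,y)<j\}\,d\nu(y)\le C_m\,j^m\int_{B_j}f^{m-2}<\infty .
$$
Since $\nu(\mathcal E\setminus B_{j+1})=\infty$, there is a point $y_j\in\mathcal E\setminus B_{j+1}$ with
$$\operatorname{vol}\{x\in B_j:\theta(x,y_j)<j\}<1/j .$$
On a fixed compact set, $\theta(\cdot,y_j)$ has a positive lower bound that is uniform for large $j$. The lemma follows. ∎

### 3.3. Proof of Theorem C

Let $\mathcal E_\pm$ be two components of $M\setminus K$ of infinite volume, with $K$ compact. Choose $y_j^\pm\in\mathcal E_\pm$ by Lemma 5. Along a subsequence,
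$$d_{y_j^\pm}-d_{y_j^\pm}(o)\to b_\pm$$
locally uniformly. By Lemma 4(a), both $b_+$ and $b_-$ are superharmonic.

Every curve from $y_j^+$ to $y_j^-$ meets $K$. So $d_{y_j^+}+d_{y_j^-}$ attains its global minimum on $K$, and the same holds for $b_++b_-$. By the strong minimum principle, $b_++b_-$ is constant. Hence $b=b_+$ is harmonic, and in particular smooth.

The function $b$ is 1-Lipschitz for $d$. Its minimum on a small $\hat g$-sphere of radius $t$ about any point $x$ is $b(x)-t$, because the same is true of the approximating distance functions. Therefore $|\nabla b|=f$.

Now (10) gives $\nabla^\top f=0$ and $B=0$, and we conclude as in [LW]. The unit 1-form $db/f$ is closed. So the complete flow of $n$ preserves it and permutes the components of the level sets of $b$.

Let $\Sigma$ be one such component. The flow defines a local diffeomorphism $\mathbb R\times\Sigma\to M$. It is injective because $b$ increases strictly along the flow. It is surjective because the flow-outs of the level components partition $M$ into open sets. In these coordinates $f=f(t)$, and the slices are umbilic with mean curvature $-f'/f$. Hence
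$$
g=dt^2+\eta^2g_\Sigma,\qquad \eta=f^{-1/(m-1)},\qquad w=\eta^{2-m},\qquad V=-\frac{\Delta w}w=(m-2)\frac{\eta''}\eta .
$$
Since $M$ has at least two ends, $\Sigma$ is compact.

It remains to identify $\rho$ and $\tau$. As $V\ge0$, the function $\eta$ is convex. At each end it is therefore bounded or tends to infinity. Both ends have infinite volume, so $\int\eta^{m-1}dt=\infty$ at both. In either case it follows that $\int\eta^{m-3}dt=\infty$ at both ends.

Consequently there are compactly supported cutoffs $\chi_j(t)\to1$ with $\int\eta^{3-m}(\chi_j')^2dt\to0$. The weighted Poincaré inequality for $w\chi_j$ gives
$$
\int_M(\rho-V)w^2\chi_j^2\le\int_Mw^2|\nabla\chi_j|^2=\operatorname{vol}(\Sigma)\int\eta^{3-m}(\chi_j')^2dt\to0 .
$$
By (8), $\rho=V$ almost everywhere. Since $\rho>0$, (8) also forces $\tau=\gamma$.

Finally, an end of finite volume is $p$-parabolic for every $p$, as linear cutoffs in the distance show. This gives the last assertion. ∎

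### 3.4. Proof of Corollary D

If $A\equiv0$, then $M$ is a hyperplane. Otherwise $\rho=\frac{m-2}m|A|^2$ is positive almost everywhere, by analyticity. The Gauss equation gives
$$\mathrm{Ric}(e,e)=-|Ae|^2\ge-\tfrac{m-1}m|A|^2=-\gamma\rho$$
for unit vectors $e$. Every end has infinite volume by the monotonicity formula (see [CSZ]).

If $M$ has more than one end, Theorem C applies and gives
$$|A\partial_t|^2=(m-1)\eta''/\eta=\tfrac{m-1}m|A|^2 .$$
Since $A$ is trace-free, its eigenvalues are then of the form $\lambda,\dots,\lambda,-(m-1)\lambda$. By do Carmo and Dajczer [dCD, §4], a minimal hypersurface of dimension at least $3$ with such principal curvatures and $\lambda\neq0$ is part of a catenoid. By analyticity and completeness, $M$ is the catenoid. ∎

## 4. Proof of Theorem B

The lower bounds follow from Theorem A. For the upper bounds we use the following standard observation.

$(*)$ *If $du_0\in L^p$ does not lie in $\overline{dC_c^\infty(M)}$, then $M$ carries a nonconstant $p$-harmonic function of finite $p$-energy.*

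Indeed, the element of least norm in $du_0+\overline{dC_c^\infty(M)}$ is nonzero and $p$-harmonic. It is exact, by the local Poincaré inequality.

### Example 1: $\tau_{\rm opt}\le\frac{m-1}{m-2}$

This example is known; see [LW] and [CCW, §6.3]. On $\mathbb R\times T^{m-1}$ take $g=dt^2+\cosh^2t\,g_{\rm flat}$. Then $\mathrm{Ric}\ge-(m-1)$, and $w=\cosh^{2-m}t$ satisfies $\Delta w=-(m-2)w$. So $(H_\tau)$ holds with $\rho=m-2$ and $\tau=\frac{m-1}{m-2}$.

For every $p$, the function $\int_0^t(\cosh s)^{-(m-1)/(p-1)}ds$ is $p$-harmonic and has finite $p$-energy. Both ends are $p$-hyperbolic, so the constant in the last assertion of Theorem C is also optimal.

### Example 2: $\tau_{\rm opt}\le4/h$ whenever $1\le h\le m-1$ and $h<p$

This example is modelled on Pansu's computation of $L^p$-cohomology for homogeneous spaces [P]. Write $h=1+(m-2)a$ with $0\le a\le1$. On $\mathbb R^2\times T^{m-2}$ take
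$$
g=dt^2+e^{2t}dx^2+e^{2at}g_{\rm flat},
$$
where the torus has volume $1$. The Ricci eigenvalues are $-(1+(m-2)a^2)$, $-h$ and $-ah$, all at least $-h$. Also $\Delta e^{-ht/2}=-\frac{h^2}4e^{-ht/2}$. So $(H_{4/h})$ holds with $\rho=h^2/4$.

Let $\zeta(t)$ be smooth, equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. Let $0\ne\chi\in C_c^\infty(\mathbb R)$, and put
$$
u_0=\zeta(t)\chi'(x),\qquad X=e^{-ht}\big(\zeta\chi'\,\partial_t-\zeta'\chi\,\partial_x\big).
$$
Then $du_0\in L^p$ because $h<p$. The field $X$ is divergence-free and lies in $L^{p/(p-1)}$, so it annihilates $\overline{dC_c^\infty}$. However,
$$
\int du_0(X)=\int\zeta\zeta'\,dt\int(\chi'^2-\chi\chi'')\,dx=\int\chi'^2\,dx>0 .
$$
So $(*)$ applies.

For $p\le m-1$, letting $h\uparrow p$ and using Example 1 gives $\tau_{\rm opt}\le\tau_*$. For $p>m-1$, taking $h=m-1$ gives $\tau_{\rm opt}\le\frac4{m-1}$.

### Example 3: $\tau_{\rm opt}\le C_m/p$ for $m\ge4$

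The idea is to shorten thin tubes, as in the drawstrings of Kazaras and Xu [KX]. By Example 1 we may assume $p\ge3m$. Put $s=\frac{2m}{p-m}\le1$.

In $\mathbb R^m$ consider the segments
$$\Gamma_j^\pm=\{\pm te_1+je_2:\ 2^j\le t\le2^{j+2}\},\qquad j\ge1 .$$
For numbers $\varepsilon_j\in(0,1)$ chosen below, set
$$
w(x)=1+\sum_{j\ge1}4^{-j}\int_{\Gamma_j^+\cup\Gamma_j^-}\big(|x-y|^2+\varepsilon_j^2\big)^{-3/4}dy,\qquad g=w^{-2s}g_{\rm eucl}.
$$
The function $w$ is smooth. Unmarked derivatives and distances below are Euclidean.

*Curvature.* Since $m\ge4$, the kernel $G=(|x|^2+\varepsilon^2)^{-3/4}$ satisfies $-\Delta G\ge\frac34(|x|^2+\varepsilon^2)^{-7/4}$. Hence
$$|\nabla^2G|+|\nabla G|^2/G\le-C_m\Delta G .$$
By Cauchy–Schwarz, $w$ satisfies the same inequality.

Let $\rho=-\Delta_gw/w$. This is a Poincaré weight for $g$, and $\rho\ge-w^{2s-1}\Delta w>0$. The conformal change formula gives
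$$\mathrm{Ric}_g\ge C_ms\,\frac{\Delta w}w\,g_{\rm eucl}\ge-C_ms\rho\,g .$$
So the two inequalities in $(H_\tau)$ hold with $\tau=C_ms\le C_m'/p$.

*Completeness.* The function $w$ is bounded on each half-space $\{x_2\le\text{const}\}$. It is also bounded on the set of points at distance at least $\frac14$ from all the segments. This set contains all the slabs $\{j+\frac14\le x_2\le j+\frac34\}$. A divergent curve either stays in such a half-space or crosses infinitely many slabs, so it has infinite $g$-length.

*Energy.* The $p$-energy for $g$ is
$$E(\varphi)=\int w^{2m}|\nabla\varphi|^pdx\ge\int|\nabla\varphi|^pdx .$$
On the tube of radius $\varepsilon_j$ about $\Gamma_j^\pm$ we have $w\ge C^{-1}4^{-j}\varepsilon_j^{-1/2}$. So for smooth $\varphi$, some parallel segment in this tube has $\int|\nabla\varphi|^p\le C4^{2mj}\varepsilon_jE(\varphi)$. Hölder's and Morrey's inequalities then give
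$$
\operatorname{osc}_{\Gamma_j^\pm}\varphi\le\big(C_j\varepsilon_j^{1/p}+C\varepsilon_j^{1-m/p}\big)E(\varphi)^{1/p}\le2^{-j}E(\varphi)^{1/p}.
$$
The last inequality holds once $\varepsilon_j$ is chosen small enough, independently of $\varphi$.

The segments $\Gamma_j^\pm$ and $\Gamma_{j+1}^\pm$ run parallel at distance $1$ over a length $2^{j+1}$. Among $2^{j-1}$ disjoint balls of radius $2$ centred on this part of $\Gamma_j^\pm$, one carries energy at most $2^{1-j}E(\varphi)$. By Morrey's inequality, $\varphi$ takes values on the two segments that differ by at most $C2^{-j/p}E(\varphi)^{1/p}$.

Summing these estimates, and applying Morrey's inequality once between $\Gamma_1^+$ and $\Gamma_1^-$, we obtain
$$
|\varphi(x)-\varphi(x')|\le CE(\varphi)^{1/p}\qquad(x\in\Gamma_j^+,\ x'\in\Gamma_j^-),\tag{12}
$$
with $C$ independent of $j$.

Let $u_0$ be smooth, homogeneous of degree $0$ for $|x|\ge1$, and equal to $\pm1$ there when $\pm x_1\ge|x|/4$. Then $w$ is bounded on $\operatorname{supp}du_0$. Since $p>m$, we have $E(u_0)<\infty$.

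Every $\varphi\in u_0+C_c^\infty$ equals $\pm1$ on $\Gamma_j^\pm$ for large $j$. By (12), $E(\varphi)\ge(2/C)^p$. So $(*)$ applies, and Theorem B is proved. ∎
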